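\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{xspace}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\nnz}{\operatorname{nnz}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hi}{_{\mathrm{top}}}
\newcommand{\lo}{_{\mathrm{bot}}}

\newcommand{\fd}{\textsc{FrequentDirections}\xspace}
\newcommand{\sfd}{\textsc{SparseFrequentDirections}\xspace}
\newcommand{\si}{\textsc{SimultaneousIteration}\xspace}
\newcommand{\SSh}{\textsc{SparseShrink}\xspace}
\newcommand{\BSSh}{\textsc{BoostedSparseShrink}\xspace}
\newcommand{\DSh}{\textsc{DenseShrink}\xspace}
\newcommand{\vs}{\textsc{VerifySpectral}\xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Fact}[section]

\newcommand{\Paragraph}[1]{\paragraph*{\sffamily \textbf{#1}}}

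\title{A Short, Self-Contained Analysis of Sparse Frequent Directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the main theorem of Ghashami, Liberty and Phillips on Sparse
Frequent Directions, a streaming algorithm that reduces an $n\times d$ matrix $A$ to $\ell$ rows
using $O(d\ell)$ space and $\tilde O(\nnz(A)\ell+n\ell^2)$ expected time. We obtain the same error
bounds, constant, failure probability, space and running time. The original proof imports spectral
norm and per vector guarantees for approximate SVD, a general error lemma for Frequent Directions,
and a mergeability theorem. Ours imports none of them. It rests on one inequality for the block
power method: with probability at least $1/2$, the largest singular value left behind is at most
$\sqrt2$ times the smallest one captured. That inequality follows from Cauchy--Schwarz and a tail
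bound for the ratio of two Gaussians.
\end{abstract}

\section{Introduction}

Large data matrices often arrive one row at a time, and are too big to keep. A matrix sketch
replaces such a matrix $A\in\R^{n\times d}$ by a matrix $B$ with only $\ell$ rows, chosen so that
$B^TB$ is close to $A^TA$. Liberty's \fd \cite{Lib13} does this with an optimal tradeoff between
space and error \cite{GLPW16}, but it spends $O(d\ell)$ time per row even if the row is almost
entirely zero.

Ghashami, Liberty and Phillips \cite{GLP16} showed how to profit from sparsity. Their algorithm,
\sfd, gathers rows in a buffer, compresses the buffer by the block power method, tests the result,
and adds it to a dense sketch. Most of the depth of their proof lies in the result they quote for
the compression step, a theorem of Musco and Musco \cite{MM15} on approximate SVD.

This paper shows that much less is needed. Call an error matrix \emph{flat} if it is positive
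semidefinite and its trace is at least a constant times $\ell$ times its norm. Flat matrices are
closed under addition, and a flat total error gives the desired bounds. The test in \sfd checks
exactly for flatness. So the only thing to learn about the power method is that it passes this test
half of the time, and we prove this directly.

\subsection{Linear Algebra Notations}

We write $\|x\|$ for the Euclidean norm, $\|\cdot\|_2$ and $\|\cdot\|_F$ for the spectral and
Frobenius norms, $\nnz(A)$ for the number of non-zero entries, and $[A;B]$ for $A$ stacked on $B$.
The notation $E\succeq0$ means that $E$ is symmetric positive semidefinite. A \emph{Gaussian matrix}
has independent $\mathcal N(0,1)$ entries. If $G$ is Gaussian and $V$ is fixed with orthonormal
columns, then $V^TG$ is Gaussian.

An SVD of an $m\times d$ matrix with $m\le d$ is written $U\Sigma V^T$, where $U$ and $\Sigma$ are
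$m\times m$ and the singular values are in decreasing order. The best rank $k$ approximation of $A$
is $A_k$, and $\pi_{B_k}(A)$ is the projection of the rows of $A$ on the top $k$ right singular
vectors of $B$. Throughout, $\alpha=6/41$.

\section{Matrix Sketching Prior Art}

We discuss only work related to the theorem or to its proof. Sketches based on sampling and random
projection are surveyed in \cite{GLP16,DGP15}.

\Paragraph{Analyses of Frequent Directions}
Relative error bounds for \fd were proved in \cite{GP14,GLPW16}. Desai, Ghashami and Phillips
\cite{DGP15} isolated three properties of a sketch that imply such bounds. Flatness is those three
properties stated as one, and our Lemma~\ref{lem:flat} is their lemma with the usual argument
written in terms of traces. Liberty \cite{Lib22} gave a very short proof of the covariance bound for
the dense algorithm by writing the error as a telescoping sum. We use his idea in place of
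mergeability.

\Paragraph{Sparse variants}
Huang \cite{Hua19} designed different and faster sketching algorithms for dense and sparse inputs.
Wan and Zhang \cite{WZ20} and Luo et al.\ \cite{LCXY20} carried the buffering scheme over to matrix
products. The latter avoid the test by raising the number of power iterations, so that the
logarithm of the inverse failure probability multiplies $\nnz(A)\ell$. Yin et al.\ \cite{Yin26} use
the block power method for sliding windows and distributed streams. These last three papers, like
\cite{GLP16}, quote the accuracy of the power method as an outside theorem. We know of no earlier
self-contained proof of the theorem of \cite{GLP16}.

\Paragraph{Block power methods}
Bounds that need no spectral gap appear in \cite{RST09,HMT11,Gu15,MM15}. Musco and Musco \cite{MM15}
start from a Frobenius norm approximation bound for a power of the matrix, and derive spectral norm
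and per vector guarantees from it. Gu \cite{Gu15} bounds both the residual and the computed singular
values, and observes that the method is rank revealing. Our Lemma~\ref{lem:si} is a statement of this
kind, and it also follows, up to the constant in the number of iterations, from \cite{MM15}. What we
contribute is a short route to it. From Halko, Martinsson and Tropp \cite{HMT11} we borrow the
splitting of the Gaussian matrix into two blocks and the idea of taking a root of a crude bound.
The monotone ratios in~\eqref{eq:power} and the Cauchy law in Lemma~\ref{lem:random} are classical.

\subsection{Main Results}

We prove the main theorem of \cite{GLP16}, restated as Theorem~\ref{thm:main}, for the algorithm of
that paper. The proof is simpler in three ways.
\begin{enumerate}
\item The approximate SVD theorem is replaced by Lemma~\ref{lem:si}, whose two halves are the two
sides of a single Cauchy--Schwarz inequality. We need no perturbation theory, no Frobenius norm
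approximation bound, and no quoted estimate for singular values of random matrices.
\item One elementary probability estimate, Lemma~\ref{lem:random}, serves both the compression and
the test.
\item One invariant, flatness, covers the sparse step, the dense step and their composition.
\end{enumerate}
Our contribution is the proof alone, so we report no experiments; these can be found in
\cite{GLP16}.

\section{Preliminaries}

This section proves everything we need about \fd and \si.

\subsection{Frequent Directions}

Fix $\ell\le d$. A $d\times d$ matrix $E$ is \emph{flat} if
\[
E\succeq0\qquad\text{and}\qquad \alpha\ell\,\|E\|_2\le\tr E .
\]
By the triangle inequality and linearity of the trace, a sum of flat matrices is flat.

\begin{lemma}\label{lem:flat}
Suppose $E=A^TA-B^TB$ is flat. Let $0\le k<\alpha\ell$ and $\tau=\|A-A_k\|_F^2$. Then
\[
\|E\|_2\le\frac{\tau}{\alpha\ell-k}
\qquad\text{and}\qquad
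\|A-\pi_{B_k}(A)\|_F^2\le\frac{\ell}{\ell-k/\alpha}\,\tau .
\]
\end{lemma}

\begin{proof}
Let $\Pi$ and $\Pi'$ project on the top $k$ right singular vectors of $A$ and of $B$, respectively.
We have $\tr(\Pi E)\le k\|E\|_2$ and $\tr((I-\Pi)E)\le\tr((I-\Pi)A^TA)=\tau$. Hence
$\alpha\ell\|E\|_2\le\tr E\le k\|E\|_2+\tau$, which is the first bound. Next,
$\tr(\Pi B^TB)\le\tr(\Pi'B^TB)$ by the choice of $\Pi'$, and $\tr(\Pi'E)\ge0$. Therefore
\[
\|A-A\Pi'\|_F^2-\tau=\tr((\Pi-\Pi')A^TA)\le\tr((\Pi-\Pi')E)\le k\|E\|_2\le\frac{k\tau}{\alpha\ell-k},
\]
which is the second.
\end{proof}

The basic step of \fd acts on a matrix $X$ with $d$ columns and at least $\ell$ rows. Let
$\lambda_1\ge\lambda_2\ge\cdots$ be the singular values of $X$ and $v_1,v_2,\dots$ its right singular
vectors. Then $\DSh(X)$ is the $\ell\times d$ matrix whose $j$th row is
$(\lambda_j^2-\lambda_\ell^2)^{1/2}\,v_j^T$.

\begin{fact}\label{fact:shrink}
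If $B=\DSh(X)$, then $D=X^TX-B^TB$ satisfies $D\succeq0$, $\|D\|_2=\lambda_\ell^2$ and
$\tr D\ge\ell\lambda_\ell^2$. In particular $D$ is flat.
\end{fact}

\begin{proof}
We have $D=\sum_j\min(\lambda_j^2,\lambda_\ell^2)\,v_jv_j^T$.
\end{proof}

\subsection{Simultaneous Iteration}

\begin{algorithm}[H]
\caption{\si}
\begin{algorithmic}
\STATE \textbf{Input:} $A\in\R^{m\times d}$ with $\ell\le m\le d$
\STATE Set $q=\lceil6\log_2(2m)\rceil$ and draw a Gaussian matrix $G\in\R^{d\times\ell}$
\STATE \textbf{return} $Z\in\R^{m\times\ell}$ with orthonormal columns whose span contains the
columns of $A(A^TA)^qG$
\end{algorithmic}
\end{algorithm}

For $y\in\R^m$, let $y\hi$ be its first $\ell$ coordinates and $y\lo$ the remaining ones. The next
lemma says that vectors in a random subspace have noticeable weight on the top, and that vectors
orthogonal to it have noticeable weight on the bottom.

\begin{lemma}\label{lem:random}
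Let $L$ be the column span of an $m\times\ell$ Gaussian matrix, where $1\le\ell\le m$. Let
$0<\eta<1$ and $\kappa=(m/\eta)^3$. With probability at least $1-\eta$, $\dim L=\ell$ and
\[
\|g\|\le\kappa\|g\hi\|\ \text{ for all }g\in L,
\qquad
\|h\|\le\kappa\|h\lo\|\ \text{ for all }h\perp L .
\]
\end{lemma}

\begin{proof}
Write the matrix as $[G_1;G_2]$ with $G_1$ square. Almost surely $G_1$ is invertible; put
$F=G_2G_1^{-1}$. Every $g\in L$ has $g\lo=Fg\hi$, and every $h\perp L$ has $h\hi=-F^Th\lo$. So it
suffices to have $1+\|F\|_F^2\le\kappa^2$.

Let $a_1,\dots,a_\ell$ be the rows of $G_1$ and let $b$ be row $i$ of $G_2$, so that
$b=\sum_jF_{ij}a_j$. Fix $j$, condition on the rows of $G_1$ other than $a_j$, and choose a unit
vector $u$ orthogonal to them. Then $F_{ij}=\langle b,u\rangle/\langle a_j,u\rangle$ is a ratio of
independent standard normals. It thus has the Cauchy density $1/(\pi(1+t^2))$, and
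$\Pr[|F_{ij}|>K]\le1/K$. Take $K=m^2/\eta$. Since $F$ has fewer than $m^2$ entries, with probability
at least $1-\eta$ none exceeds $K$ in absolute value, and then $1+\|F\|_F^2\le m^2K^2\le\kappa^2$.
\end{proof}

We also use the following inequality. If $\Sigma$ is diagonal, $\Sigma y\ne0$, and $p\ge1$ is an
integer, then
\begin{equation}\label{eq:power}
\left(\frac{\|\Sigma y\|}{\|y\|}\right)^{p}
\le\frac{\|\Sigma^py\|}{\|y\|}
\le\left(\frac{\|\Sigma^{p+1}y\|}{\|\Sigma^py\|}\right)^{p}.
\end{equation}
Indeed, $\|\Sigma^jy\|^2=\langle\Sigma^{j-1}y,\Sigma^{j+1}y\rangle\le\|\Sigma^{j-1}y\|\,\|\Sigma^{j+1}y\|$.
So the ratios $\|\Sigma^{j+1}y\|/\|\Sigma^jy\|$, $j=0,1,\dots$, are non-decreasing, and the middle
term of~\eqref{eq:power} is the product of the first $p$ of them.

\begin{lemma}\label{lem:si}
Let $Z=\si(A)$ and let $\lambda_\ell$ be the $\ell$th singular value of $Z^TA$. With probability at
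least $1/2$,
\[
\|(I-ZZ^T)A\|_2^2\le2\lambda_\ell^2 .
\]
\end{lemma}

\begin{proof}
Take the left singular vectors of $A$ as coordinates in $\R^m$, so that $A=\Sigma V^T$ and
$\|A^Ty\|=\|\Sigma y\|$ for all $y$. Put $s=\Sigma_{\ell\ell}$ and $p=2q+1$. Since
$A(A^TA)^qG=\Sigma^pV^TG$, the span of $Z$ contains $\Sigma^pL$, where $L$ is the column span of the
Gaussian matrix $V^TG$. Assume the event of Lemma~\ref{lem:random} with $\eta=1/2$. Then
$\kappa=(2m)^3\le2^{p/4}$.

Let $w$ be a unit vector orthogonal to the span of $Z$. Then $h=\Sigma^pw$ is orthogonal to $L$, and
the left side of~\eqref{eq:power} gives (trivially if $\Sigma w=0$)
\[
\|\Sigma w\|^p\le\|h\|\le\kappa\|h\lo\|\le\kappa s^p .
\]
Maximizing over $w$ yields $\|(I-ZZ^T)A\|_2\le2^{1/4}s$. If $s=0$ we are done.

If $s>0$, then every $g\in L$ has $\|\Sigma^pg\|\ge s^p\|g\hi\|\ge s^p\|g\|/\kappa$. So $\Sigma^pL$
has dimension $\ell$ and equals the span of $Z$. For a unit vector $z=\Sigma^pg$ in this span, the
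right side of~\eqref{eq:power} gives
\[
\|\Sigma z\|^p\ge\|\Sigma^pg\|/\|g\|\ge s^p/\kappa .
\]
Minimizing over $z$ yields $\lambda_\ell\ge2^{-1/4}s$, and the lemma follows.
\end{proof}

\section{Sparse Frequent Directions}

Algorithms~\ref{alg:sfd}--\ref{alg:vs} are those of \cite{GLP16}, with three details made explicit.
First, the last buffer is processed even if it is not full. The pseudocode of \cite{GLP16} omits this
step, but without it a short stream would be sketched by $B=0$. Second, a zero error is accepted
without dividing by it. Third, we give values to the constants in the iteration counts $q$ and $r$,
which \cite{GLP16} leaves unspecified. Any larger constants also work.

\begin{algorithm}[H]
\caption{\sfd}\label{alg:sfd}
\begin{algorithmic}
\STATE \textbf{Input:} the rows of $A\in\R^{n\times d}$, an integer $1\le\ell\le d$, and $\delta\in(0,1)$
\STATE Start with $B=0^{\ell\times d}$ and an empty buffer $A'$
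\FOR{each row $a$ of $A$}
  \STATE $A'=[A';a]$
  \IF{$A'$ is full (at least $\ell d$ non-zeros, or $d$ rows) \textbf{or} $a$ is the last row}
    \STATE If $A'$ has fewer than $\ell$ rows, pad it to $\ell$ rows with zeros
    \STATE $B'=\BSSh(A')$
    \STATE $B=\DSh([B;B'])$, and empty $A'$
  \ENDIF
\ENDFOR
\STATE \textbf{return} $B$
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[H]
\caption{\BSSh}\label{alg:boost}
\begin{algorithmic}
\STATE \textbf{Input:} $A'\in\R^{m\times d}$ with $\ell\le m\le d$
\LOOP
  \STATE $Z=\si(A')$, \ $P=Z^TA'$, \ $B'=\DSh(P)$ \hfill (this line is \SSh)
  \STATE Let $E$ denote $A'^TA'-B'^TB'$ (never formed), and set
  $\Delta=(\|A'\|_F^2-\|B'\|_F^2)/(\alpha\ell)$
  \STATE \textbf{if} $\Delta=0$ \textbf{or} $\vs(2E/\Delta)$ \textbf{then return} $B'$
\ENDLOOP
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[H]
\caption{\vs (its $i$th call over the whole stream)}\label{alg:vs}
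\begin{algorithmic}
\STATE \textbf{Input:} a symmetric matrix $C\in\R^{d\times d}$
\STATE Set $\delta_i=\delta/(2i^2)$ and $r=\lceil3\log_2(d/\delta_i)\rceil$, and draw a uniformly
random unit vector $x\in\R^d$
\STATE \textbf{return} \textsc{True} if $\|C^rx\|\le1$, and \textsc{False} otherwise
\end{algorithmic}
\end{algorithm}

\begin{theorem}[main theorem of \cite{GLP16}]\label{thm:main}
Let $A\in\R^{n\times d}$, $\ell\le d$, $\delta\in(0,1)$ and $\alpha=6/41$. With probability at least
$1-\delta$, the output $B\in\R^{\ell\times d}$ of \sfd satisfies, for all $0\le k<\alpha\ell$,
\[
\|A^TA-B^TB\|_2\le\frac{1}{\alpha\ell-k}\|A-A_k\|_F^2
\qquad\text{and}\qquad
\|A-\pi_{B_k}(A)\|_F^2\le\frac{\ell}{\ell-k/\alpha}\|A-A_k\|_F^2 .
\]
The algorithm uses $O(d\ell)$ space and expected time
\begin{equation}\label{eq:time}
O\bigl(\nnz(A)\ell\log d+\nnz(A)\log(n/\delta)+n\ell^2+n\ell\log(n/\delta)\bigr).
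\end{equation}
\end{theorem}

The next three subsections prove the theorem.

\subsection{Success Probability}

Call one pass through the loop of \BSSh an \emph{attempt}. Each attempt uses fresh randomness, and
the probabilities in the next two lemmas are conditional on everything that came before.

\begin{lemma}\label{lem:accept}
Every attempt has $E\succeq0$, and it is accepted with probability at least $1/2$.
\end{lemma}

\begin{proof}
Let $\lambda_\ell$ be the $\ell$th singular value of $P$, and split the error as
\[
E=A'^T(I-ZZ^T)A'+(P^TP-B'^TB').
\]
The first term is positive semidefinite with norm $\|(I-ZZ^T)A'\|_2^2$. By Fact~\ref{fact:shrink},
the second is positive semidefinite with norm $\lambda_\ell^2$ and trace at least
$\ell\lambda_\ell^2$. Note that $\Delta=\tr E/(\alpha\ell)$ and $\alpha\le1/6$. So in the event of
Lemma~\ref{lem:si},
\[
\|E\|_2\le3\lambda_\ell^2\le3\tr E/\ell\le\Delta/2 .
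\]
Then either $\Delta=0$, or \vs receives a matrix of norm at most $1$ and returns \textsc{True}.
\end{proof}

\begin{lemma}\label{lem:sound}
With probability at least $1-\delta$, every accepted attempt has a flat error $E$.
\end{lemma}

\begin{proof}
If $\Delta=0$ then $E=0$, because $E\succeq0$. Otherwise, $E$ fails to be flat exactly when
$C=2E/\Delta$ has $\|C\|_2>2$. Suppose this happens in the $i$th call to \vs, and let $v$ be a top
unit eigenvector of $C$. The vector $x$ is distributed as a normalized Gaussian vector. Apply
Lemma~\ref{lem:random} to the line it spans, with $\eta=\delta_i$, in an orthonormal basis that starts
with $v$. With probability at least $1-\delta_i$ we get
$|\langle v,x\rangle|\ge(\delta_i/d)^3\ge2^{-r}$. Then
$\|C^rx\|\ge\|C\|_2^r\,|\langle v,x\rangle|>1$ and the attempt is rejected. Finally,
$\sum_i\delta_i=\pi^2\delta/12<\delta$.
\end{proof}

\subsection{Space Usage and Runtime Analysis}

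We count costs as in \cite{GLP16}. A number occupies $O(1)$ space, round-off is ignored, and the SVD
of an $O(\ell)\times d$ matrix takes $O(d\ell^2)$ time. Multiplying a vector by $A'$ or $A'^T$ takes
$O(\nnz(A'))$ time, since only the non-zero rows and columns take part.

The buffer has at most $d$ rows and fewer than $(\ell+1)d$ non-zeros, and every dense matrix that is
formed has $O(d\ell)$ entries. So the space is $O(d\ell)$.

Let $T\le n$ be the number of buffers, $N_t$ the number of attempts on buffer $t$, and
$N=\sum_tN_t$. By Lemma~\ref{lem:accept}, $N_t$ is dominated by a geometric variable with success
probability $1/2$. Thus $\Ex N_t\le2$ and $\Ex N_t^2\le6$, and so $\Ex N\le2T$ and $\Ex N^2\le6T^2$.
Since $N\ln N\le N\ln T+N^2/T$, the expected sum of the exponents $r$ over all calls to \vs is
$O(T\log(dn/\delta))$.

One run of \SSh takes $O(\nnz(A')\ell\log d+d\ell^2)$ time, one product of $E$ with a vector takes
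$O(d\ell)$, and one update of $B$ takes $O(d\ell^2)$. The expected total is therefore
\[
O\bigl(\nnz(A)\ell\log d+Td\ell\,(\ell+\log(dn/\delta))\bigr).
\]
At most $\nnz(A)/(d\ell)+\lfloor n/d\rfloor$ buffers are full, and at most one is not. If at least one
is full, as always happens when $n\ge d$, then $Td\ell\le2\nnz(A)+2\lfloor n/d\rfloor d\ell$. The last
term is at most $2n\ell$ and vanishes unless $d\le n$. This gives~\eqref{eq:time}.

\Paragraph{Streams that never fill the buffer}
In this remaining case $A'=A$, and $d\ell$ itself may exceed~\eqref{eq:time}, so we avoid dense
vectors of length $d$. Discard the zero rows, so that $n\le\nnz(A)$. If fewer than $\ell$ rows remain,
return them. Otherwise store $G$, $x$ and $B'$ only on the coordinates of the non-zero columns of $A$.
The vector $x$ is drawn from the unit sphere of these coordinates, and Lemma~\ref{lem:sound} still
applies. Diagonalize the $\ell\times\ell$ matrix $PP^T=Z^T(A(A^TZ))=H\Lambda^2H^T$. Then $B'=W^TA$
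with $W=ZH\Lambda^\dagger(\Lambda^2-\lambda_\ell^2I)^{1/2}$, where $\dagger$ is the pseudoinverse,
and $E=A^T(I-WW^T)A$. Attempt $i$ now takes
\[
O\bigl(\nnz(A)\ell\log d+n\ell^2+(\nnz(A)+n\ell)\log(di/\delta)\bigr)
\]
time. Return $B=B'$, since the final \DSh would not change a sketch of rank below $\ell$. Summing over
the geometrically many attempts and using $n\le\nnz(A)$ gives~\eqref{eq:time} again.

\subsection{Error Analysis}

Let $A'_t$ be the $t$th buffer and $B'_t$ its accepted compression. Let $B_{(0)}=0$,
$X_t=[B_{(t-1)};B'_t]$ and $B_{(t)}=\DSh(X_t)$, so that the output is $B=B_{(T)}$. Since
$X_t^TX_t=B_{(t-1)}^TB_{(t-1)}+B_t'^TB'_t$, the error telescopes:
\[
A^TA-B^TB=\sum_{t=1}^T\bigl(A_t'^TA'_t-B_t'^TB'_t\bigr)
+\sum_{t=1}^T\bigl(X_t^TX_t-B_{(t)}^TB_{(t)}\bigr).
\]
With probability at least $1-\delta$, every term of the first sum is flat by Lemma~\ref{lem:sound}.
Every term of the second sum is flat by Fact~\ref{fact:shrink}. Hence $A^TA-B^TB$ is flat, and
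Lemma~\ref{lem:flat} gives both error bounds for all $k<\alpha\ell$. This completes the proof of
Theorem~\ref{thm:main}. \qed

\medskip
The only property of $\alpha$ we used is $\alpha\le1/6$. The theorem therefore also holds with $1/6$
in place of $6/41$, if the same value is used in \BSSh.

\begin{thebibliography}{99}

\bibitem{DGP15}
A.~Desai, M.~Ghashami, and J.~M. Phillips.
Improved practical matrix sketching with guarantees.
arXiv:1501.06561, 2015.

\bibitem{GLP16}
M.~Ghashami, E.~Liberty, and J.~M. Phillips.
Efficient Frequent Directions algorithm for sparse matrices.
arXiv:1602.00412, 2016.

\bibitem{GLPW16}
M.~Ghashami, E.~Liberty, J.~M. Phillips, and D.~P. Woodruff.
Frequent Directions: simple and deterministic matrix sketching.
\emph{SIAM Journal on Computing}, 45(5), 2016. arXiv:1501.01711.

\bibitem{GP14}
M.~Ghashami and J.~M. Phillips.
Relative errors for deterministic low-rank matrix approximations.
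In \emph{SODA}, 2014.

\bibitem{Gu15}
M.~Gu.
Subspace iteration randomization and singular value problems.
\emph{SIAM Journal on Scientific Computing}, 37(3), 2015. arXiv:1408.2208.

\bibitem{HMT11}
N.~Halko, P.-G. Martinsson, and J.~A. Tropp.
Finding structure with randomness: probabilistic algorithms for constructing approximate matrix
decompositions.
\emph{SIAM Review}, 53(2), 2011.

\bibitem{Hua19}
Z.~Huang.
Near optimal Frequent Directions for sketching dense and sparse matrices.
\emph{Journal of Machine Learning Research}, 20(56):1--23, 2019.

\bibitem{Lib13}
E.~Liberty.
Simple and deterministic matrix sketching.
In \emph{KDD}, 2013.

\bibitem{Lib22}
E.~Liberty.
Even simpler deterministic matrix sketching.
arXiv:2202.01780, 2022.

\bibitem{LCXY20}
L.~Luo, C.~Chen, G.~Xie, and H.~Ye.
Revisiting co-occurring directions: sharper analysis and efficient algorithm for sparse matrices.
arXiv:2009.02553, 2020.

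\bibitem{MM15}
C.~Musco and C.~Musco.
Randomized block Krylov methods for stronger and faster approximate singular value decomposition.
In \emph{NIPS}, 2015. arXiv:1504.05477.

\bibitem{RST09}
V.~Rokhlin, A.~Szlam, and M.~Tygert.
A randomized algorithm for principal component analysis.
\emph{SIAM Journal on Matrix Analysis and Applications}, 31(3), 2009.

\bibitem{WZ20}
Y.~Wan and L.~Zhang.
Approximate multiplication of sparse matrices with limited space.
arXiv:2009.03527, 2020.

\bibitem{Yin26}
H.~Yin, D.~Wen, J.~Li, Z.~Wei, X.~Zhang, P.~Zhao, and Z.-H. Zhou.
AeroSketch: near-optimal time matrix sketch framework for persistent, sliding window, and
distributed streams.
arXiv:2601.02019, 2026.

\end{thebibliography}

\end{document}
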